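\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ms}{\mathbf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\LC}[1]{$(\mathrm{LC}_{#1})$}
\newcommand{\EI}[1]{$(\mathrm{EI}_{#1})$}
\newcommand{\CI}[1]{$(\mathrm{CI}_{#1})$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}

\title{A multiplicity obstruction to the extension problem\\ for Sobolev and Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
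The known obstructions to extending a boundary datum as a manifold-valued Sobolev map come from homotopy classes and from fluxes. We exhibit an obstruction of a third kind. For $3\le p<\dim\cM$, we construct a contractible complete manifold $\cN$ of bounded geometry, satisfying the Euclidean isoperimetric inequalities up to any prescribed dimension, for which the trace operator from $W^{1,p}(\cM,\cN)$ to $W^{1-1/p,p}(\partial\cM,\cN)$ is not onto. The same mechanism shows that Euclidean isoperimetric inequalities do not characterize Lipschitz connectivity: there is a contractible, doubling, four-dimensional polyhedron which is Lipschitz $1$-connected and satisfies these inequalities in all dimensions, but is not Lipschitz $2$-connected. In these spaces a filling has small volume only if its sheets travel in groups, and a map of controlled energy cannot keep its sheets together.
\end{abstract}

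\section{Introduction}

\subsection{The extension problem for non-compact targets}

Let $\cM$ be a compact Riemannian manifold of dimension $m$ with smooth non-empty boundary. Let $\cN$ be a complete Riemannian manifold, isometrically embedded in a Euclidean space, and let $1<p<m$. We denote by $W^{1-1/p,p}(\partial\cM,\cN)$ the set of measurable maps $u:\partial\cM\to\cN$ such that
\[
[u]^p=\int_{\partial\cM}\int_{\partial\cM}\frac{d_\cN(u(x),u(y))^p}{d(x,y)^{m+p-2}}\,dx\,dy<\infty .
\]
The extension problem asks whether each such map is the trace of a map in $W^{1,p}(\cM,\cN)$.

For compact $\cN$ the answer is now known. Put $n=\lfloor p\rfloor$. Hardt and Lin \cite{HL} constructed extensions when $\pi_1(\cN),\dots,\pi_{n-1}(\cN)$ vanish, while a non-trivial $\pi_{n-1}(\cN)$ is an obstruction \cite{HL,BD}. Bethuel \cite{Be} showed that infinite homotopy groups of lower degree also obstruct, since the datum can then force a large flux into the domain. After further work with Mironescu \cite{MVS}, Van Schaftingen \cite{VS} proved that there is no other local obstruction.

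As observed in \cite{Be}, an infinite fundamental group leads, by lifting, to a non-compact target, and the method of \cite{HL} does not readily adapt to it. For such targets the vanishing of homotopy groups must be made quantitative, and the flux argument suggests how. Let $\gamma:\Sp^{n-1}\to\cN$ be $L$-Lipschitz. The datum $\gamma(x'/|x'|)$, with $x'\in\R^n$, has $[u]^p\le CL^p$. Any extension fills $\gamma$ on almost every small hemisphere around the singular set, so its energy is at least $cV^{p/n}$, where $V$ is the least volume of a chain bounded by $\gamma$. This obstruction disappears when $V\le CL^n$, and we are led to the following question.

\smallskip
$(\mathcal Q)$ \emph{Does every boundary datum extend if $\cN$ is contractible, has bounded geometry and satisfies the Euclidean isoperimetric inequalities?}
\smallskip

We use three standard properties of a proper metric space $X$. A cycle is a compactly supported integral current without boundary \cite{FF,AK}, and $\Ms$ denotes mass.
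\begin{itemize}
\item[\LC{k}] \emph{Lipschitz $k$-connectivity.} For $0\le j\le k$, every $L$-Lipschitz map $\Sp^j\to X$ has a $CL$-Lipschitz extension to $\B^{j+1}$.
\item[\EI{k}] \emph{Euclidean isoperimetric inequalities.} For $1\le j\le k$, every $j$-cycle $T$ bounds an integral current of mass at most $C\,\Ms(T)^{(j+1)/j}$.
\item[\CI{k}] \emph{Coning inequalities.} The same holds with the bound $C\diam(\spt T)\,\Ms(T)$.
\end{itemize}
Fillings of curves by currents need not be discs, so one should also assume \LC{1} in $(\mathcal Q)$.

\subsection{Statement of the result for Sobolev maps}

The answer to $(\mathcal Q)$ is negative for every $p\ge3$.

\begin{theorem}\label{thm1}
Let $3\le p<m$, $n=\lfloor p\rfloor$ and $k\ge1$. There is a complete Riemannian manifold $\cN$, depending only on $n$ and $k$, such that
\begin{itemize}
\item[(i)] $\cN$ is contractible, with bounded curvature and positive injectivity radius;
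\item[(ii)] $\cN$ satisfies \LC{n-2}, \EI{k} and \CI{k};
\item[(iii)] some map in $W^{1-1/p,p}(\partial\cM,\cN)$ is not the trace of any map in $W^{1,p}(\cM,\cN)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm1} is obtained from the next statement by the scaling and gluing procedure of \cite{Be}. The statement says that, for $n\ge3$, volume does not control conformal energy.

\begin{proposition}\label{prop1}
Let $n\ge3$ and $k\ge1$. There are a manifold $\cN$ with properties (i) and (ii), a point $q_0\in\cN$, numbers $R_j\ge1$ and $\Lambda_j\to\infty$, and $CR_j$-Lipschitz maps $\gamma_j:\Sp^{n-1}\to B(q_0,CR_j)$ such that
\[
\int_{\B^n}|\nabla U|^n\ge\Lambda_jR_j^n\qquad\text{for every }U\in W^{1,n}(\B^n,\cN)\text{ with trace }\gamma_j .
\]
\end{proposition}

Our construction is not periodic. We do not know whether $\cN$ can be the universal covering of a closed manifold.

\subsection{The case of Lipschitz maps}

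Property \LC{k} governs the extension of Lipschitz maps \cite{LS}. In complete quasiconvex spaces of finite Nagata dimension one has
\begin{equation}\label{chain}
(\mathrm{LC}_k)\ \Longrightarrow\ (\mathrm{EI}_k)\ \Longleftrightarrow\ (\mathrm{CI}_k),
\end{equation}
by theorems of Basso, Wenger and Young \cite{BWY} (see also \cite{Y1}) and of Wenger \cite{We}. For curves there are positive results in the converse direction: a quadratic isoperimetric inequality for discs gives fillings of controlled energy \cite{LW} and H\"older fillings of every exponent less than one \cite{LWY}. We show that the converse fails from two-dimensional spheres onwards, even if the isoperimetric inequalities are assumed in all dimensions.

\begin{theorem}\label{thm2}
For every $n\ge3$ there is a contractible simplicial complex $X$ of dimension $n+1$, with a proper, geodesic and doubling metric, which satisfies \LC{n-2}, satisfies \EI{k} and \CI{k} for every $k$, and does not satisfy \LC{n-1}.
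\end{theorem}

For $n=3$, in particular, Lipschitz maps from subsets of $\R^3$ to $X$ cannot be extended with a linear bound.

\subsection{On the proof of Proposition \ref{prop1}}

\subsubsection{Bounded energy separates the sheets}

A current of multiplicity two is a single object, whereas a map of degree two covers its image with two sheets. The next result says that a bound on the energy keeps these sheets apart.

\begin{proposition}\label{prop2}
Let $f_j:\Sp^n\to\Sp^n$ be Lipschitz maps of non-zero degree with $\sup_j\int|\nabla f_j|^n<\infty$, and let $\varepsilon>0$. There are a subsequence, a compact set $A$ with $|\Sp^n\setminus A|<\varepsilon$, and $\delta>0$ with the following property. For every $j$ in the subsequence and every $y\in A$, some open set $\omega\subset\Sp^n$ satisfies
\begin{equation}\label{sheet}
f_j(\partial\omega)\cap B(y,\delta)=\emptyset\quad\text{and}\quad\deg(f_j,\omega,y)=\pm1 .
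\end{equation}
\end{proposition}

\subsubsection{On the construction of the target}

The target is assembled from \emph{holes}. A hole is an $(n-1)$-sphere to which an $n$-cell is attached with degree four, so that four sheets together can cross it directly. Each hole is connected to further holes by one of two rules. Rule $\sR$ refines it into $2^n$ holes of half the size. Rule $\sS$ makes its boundary homotopic to twice the boundary of a new hole of the same size.

A current that fills a hole reaches multiplicity four after two applications of $\sS$, and can then stop. Its volume is therefore Euclidean. A map cannot stop if many refinements separate the two applications. By Proposition \ref{prop2}, its two sheets meet most of the small holes separately, and each must fill them on its own. The least energy is thus almost doubled at each application of $\sS$.

That a multiple of a cycle can be cheap to fill goes back to L.~C.~Young \cite{LY}; see also \cite{Y2}. Iterating a gain obtained by differentiation at widely separated scales is reminiscent of \cite{BK,Mc}.

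\subsection{Outline of the paper}

Proposition \ref{prop2} is proved in Section \ref{s2}. We construct the complexes in Section \ref{s3} and bound the energy from below in Section \ref{s4}. Theorem \ref{thm2}, Proposition \ref{prop1} and Theorem \ref{thm1} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. Throughout, $n\ge3$ is fixed.

\section{Proof of Proposition \ref{prop2}}\label{s2}

We use the description of weak limits of Jacobians in \cite{GMS}. If $f_j\rightharpoonup f$ in $W^{1,n}(\Sp^n,\Sp^n)$, then along a subsequence there are finitely many points $x_a$ and integers $d_a$ such that, as measures,
\begin{equation}\label{jac}
f_j^*\alpha\rightharpoonup f^*\alpha+\Big(\int\alpha\Big)\sum_ad_a\delta_{x_a}\qquad\text{for every smooth $n$-form }\alpha .
\end{equation}

Let $\Lambda$ bound the energies. For small $\Lambda$ there is no map of non-zero degree. We may therefore assume the proposition for the bound $\frac34\Lambda$ and prove it for $\Lambda$.

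The statement is invariant under M\"obius transformations of the domain. By Hersch's normalization, we may assume that the measures $|\nabla f_j|^n\,dx$ have their centre of mass at $0\in\R^{n+1}$. Pass to a subsequence along which they converge to a measure $\mu$, $f_j\rightharpoonup f$, and \eqref{jac} holds. Since $\mu$ is centred, its atoms have mass at most $\Lambda/2$.

\medskip\noindent\emph{Case 1: $\deg f\ne0$.}
Let $G$ be the set of points which are not atoms of $\mu$ and at which the blow-ups of $f$ converge in $W^{1,n}$ to a linear map. It has full measure. By the area formula, for almost every $y$ the signs of $\det\nabla f$ on $G\cap f^{-1}(y)$ add up to $\deg f$. Hence almost every $y$ equals $f(x)$ for some $x\in G$ at which $\ell=\nabla f(x)$ is invertible.

Fix such $x$ and $y$, and use normal coordinates centred at these points. For small $\rho$, the mass $\mu(\overline B(x,2\rho))$ is as small as we wish. Moreover $|f-\ell|\le\frac14|\ell|$ on $\partial B(x,t)$ for all $t$ in a subset of $(\rho,2\rho)$ of positive measure. By Fubini's theorem we can choose $t_j$ in this subset such that, on $\partial B(x,t_j)$, the difference $f_j-f$ is bounded in $W^{1,n}$ and tends to zero in $L^n$. By Morrey's embedding it tends to zero uniformly.

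For large $j$, the map $f_j|_{\partial B(x,t_j)}$ thus stays close to $y$, avoids a ball $B_y$ around $y$ that does not depend on $j$, and winds $\pm1$ times around $B_y$. The image of $B(x,t_j)$ has small measure, so the degree of $f_j$ on this ball vanishes far from $y$. It therefore equals $\pm1$ on $B_y$.

The balls $B_y$ cover almost all of $\Sp^n$. We take for $A$ a large compact subset of their union, extract a finite cover of $A$, and choose $\delta$ by the Lebesgue number lemma.

\medskip\noindent\emph{Case 2: $\deg f=0$.}
Then some $d_a$ is non-zero. Fix a small $\tau>0$. There is $\tau'>0$ such that, for every $y_0\in\Sp^n$, some radial map $\Xi:\Sp^n\to\Sp^n$ sends $B(y_0,\tau')$ to $y_0$, preserves $B(y_0,\tau)$, is the identity outside this ball, and has $(\operatorname{Lip}\Xi)^n\le\frac{17}{16}$.

By Fubini's theorem, Fatou's lemma and Morrey's embedding, there are arbitrarily small balls $D$ centred at $x_a$ such that $\mu(\partial D)=0$, $\mu(\overline D)\le\frac23\Lambda$ and, along a subsequence, $f_j(\partial D)\subset B(y_0,\tau')$ for some $y_0$. Set $g_j=\Xi\circ f_j$ in $D$ and $g_j=y_0$ elsewhere. For large $j$ the energy of $g_j$ is at most $\frac34\Lambda$. Apply \eqref{jac} with $\alpha$ supported outside $B(y_0,\tau)$. If $D$ is small enough, we get $\deg g_j=d_a\ne0$ for large $j$.

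The induction hypothesis gives $A'$ and $\delta'$ for the maps $g_j$ and the number $\varepsilon/2$. Take $A=A'\setminus B(y_0,2\tau)$ and $\delta=\min(\delta',\tau/2)$. If $y\in A$ and $\omega$ satisfies \eqref{sheet} for $g_j$, then $\omega\cap D$ satisfies it for $f_j$. \qed

\section{The complexes $X(w)$}\label{s3}

\subsection{Weighted complexes}

Let $K$ be a connected simplicial complex of bounded degree. We place its vertices on an orthonormal basis of a Hilbert space and denote by $d_0$ the induced length metric. A \emph{weight} is a function $h:K\to[1,\infty)$ such that $\log h$ is Lipschitz for $d_0$. Unless $d_0$ is mentioned, $K$ carries the length metric $d$ with line element $h\,ds_0$. This metric is proper, and $h$ is Lipschitz for $d$. Hence we have the following alternative.
\begin{equation}\label{alt}
\begin{minipage}{0.85\textwidth}
For a set of diameter $D$, either $h\le CD$ on the set, or the set lies well inside the star of a vertex, where $d$ is comparable to a constant multiple of $d_0$.
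\end{minipage}
\end{equation}
There are finitely many types of stars, and each is a Lipschitz retract of a Euclidean space. In the second case, spheres and cycles can therefore be filled as required by \LC{k} and \CI{k}.

We consider three conditions.
\begin{itemize}
\item[(H1)] For every $A$ there is $A'$ such that $d(x,y)\le A\min(h(x),h(y))$ implies $d_0(x,y)\le A'$.
\item[(H2)] For all $x\in K$ and $s>0$ there is $y$ with $h(y)\ge s$ and $d(x,y)\le Cs$.
\item[(H3)$_k$] For every $A$ there is $A'$ such that every sphere of dimension at most $k$ in a $d_0$-ball of radius $A$ is null-homotopic in the concentric $d_0$-ball of radius $A'$.
\end{itemize}

\begin{lemma}\label{lemH}
If (H1) and (H2) hold, then $K$ is doubling. If (H3)$_k$ holds as well, then $K$ satisfies \LC{k} and \CI{k}.
\end{lemma}

\begin{proof}
Consider a ball of radius $s$. By \eqref{alt} we may assume that $h\le Cs$ on it. By (H2), each of its points is within $s/4$ of a point where $cs\le h\le Cs$. By (H1), the latter points lie in a bounded number of simplices, each of diameter at most $Cs$. So $K$ is doubling, and hence has finite Nagata dimension \cite{LS}. By \eqref{chain} it remains to prove \LC{k}.

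Let $Q$ be a cube of dimension at most $k+1$ and let $f:\partial Q\to K$ be $L$-Lipschitz. Take a Whitney triangulation of the interior of $Q$. For a vertex $z$, let $z^*$ be a nearest point of $\partial Q$, and let $F(z)$ be given by (H2) with $x=f(z^*)$ and $s=L|z-z^*|$. We extend $F$ over the simplices $\sigma$ by increasing dimension, maintaining the bounds
\[
\operatorname{Lip}F|_\sigma\le CL,\qquad h\circ F\ge cL\diam\sigma\ \text{ on }\sigma .
\]
Suppose that they hold on $\partial\sigma$. Then $h$ is comparable on $F(\partial\sigma)$ to a constant $h_\sigma\ge cL\diam\sigma$. Rescale $\sigma$ to unit size. By (H1), the map $F|_{\partial\sigma}$ has $d_0$-Lipschitz constant at most $\theta=CL\diam\sigma/h_\sigma\le C$. We need an extension with $d_0$-Lipschitz constant $C\theta$.

If $\theta$ is small, we extend inside a star. Otherwise, by (H3)$_k$, the map is null-homotopic in a subcomplex of bounded size. There are finitely many such complexes. In each, the null-homotopic maps with a given Lipschitz bound form a compact family, so they have uniformly Lipschitz extensions. The resulting map $F$ is a $CL$-Lipschitz extension of $f$.
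\end{proof}

\subsection{The construction}

We fix three objects.

\smallskip\noindent\emph{The simplex $\Delta$.} Let $\Delta=\{x\in\R^n:1\ge x_1\ge\dots\ge x_n\ge0\}$. We write $\mathrm{sd}$ for the Freudenthal (edgewise) subdivision of ordered complexes. Thus $\mathrm{sd}^K\Delta$ consists of $2^{nK}$ isometric copies of $2^{-K}\Delta$.

\smallskip\noindent\emph{The complex $Z$.} Let $\Delta'$ be another $n$-simplex. Let $Z$ be the union of $\Delta'$ and of a triangulated mapping cylinder of a map $\partial\Delta\to\partial\Delta'$ of degree two, with an ordering that extends that of $\partial\Delta$. It is a contractible $n$-complex. The $n$-chain of $Z$ with boundary $\partial\Delta$ has coefficient $\pm2$ on $\Delta'$.

\smallskip\noindent\emph{The hole $M$.} Let $M$ be obtained from $\partial\Delta$ by attaching an $n$-cell with degree four. It is $(n-2)$-connected and $H_{n-1}(M)=\Z/4$.

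\smallskip
A \emph{word} is a possibly empty sequence $w=w_1\dots w_l$ of letters $\sR$ and $\sS$, with no two consecutive letters $\sS$. We define $n$-complexes $\bar L_0,\dots,\bar L_{l+1}$, in which some $n$-simplices are \emph{marked}.
\begin{itemize}
\item $\bar L_0=\Delta$, and $\Delta$ is marked.
\item If $w_i=\sR$, then $\bar L_i=\mathrm{sd}\,\bar L_{i-1}$, and the pieces of marked simplices are marked.
\item If $w_i=\sS$, each marked simplex of $\bar L_{i-1}$ is replaced by a copy of $Z$, in which only $\Delta'$ is marked.
\item $\bar L_{l+1}$ is $\bar L_l$ with the marks erased.
\end{itemize}
These complexes are contractible. Their degrees are bounded independently of $w$, because $\Delta'$ is disjoint from $\partial\Delta$.

The \emph{layer} $L_i$ is obtained from $\bar L_i$ by replacing each marked simplex $v$ with a copy $\partial v\cup a_v$ of $M$. Thus $\partial a_v=4\,\partial v$. The part of $L_{i+1}$ that descends from $v$ is $(n-2)$-connected, and its group $H_{n-1}$ is a sum of copies of $\Z/4$. Since $n\ge3$, the Hurewicz theorem shows that the inclusion of $\partial v$ into this part extends over $a_v$. We fix such an extension for each of the three kinds of step. This gives cellular maps $\phi_i:L_i\to L_{i+1}$, equal to the identity outside the cells $a_v$.

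Let $X(w)$ be the mapping telescope of
\[
L_0\xrightarrow{\ \phi_0\ }L_1\longrightarrow\cdots\xrightarrow{\ \phi_l\ }L_{l+1}=\bar L_{l+1}.
\]
We picture $L_0$ at the top, and write $X_{\ge i}$ for the part from $L_i$ downwards. Each $X_{\ge i}$ deformation retracts to $L_{l+1}$, so it is contractible. The cells of $X(w)$ are those of the layers and their products with intervals. For $v$ marked in $\bar L_i$, we denote by $c_v$ the open $(n+1)$-cell $a_v\times(i,i+1)$.

The closed cells are copies of finitely many models, which we triangulate compatibly once and for all. Put
\[
r_i=2^{\#\{i'>i\,:\,w_{i'}=\sR\}},\qquad r(w)=r_0 .
\]
The weight $h$ is affine on simplices, and equals $r_i$ at the vertices whose telescope coordinate lies in $[i,i+1)$. Since letters $\sS$ are never consecutive, sums of the $r_i$ behave like geometric series. \emph{All constants below are independent of $w$.}

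For a simplex $\sigma$ of $\bar L_i$, let $X_\sigma\subset X_{\ge i}$ be the part that descends from $\sigma$. If $\sigma$ is not marked, then $X_\sigma=\sigma\times[i,l+1]$. If it is marked, then $X_\sigma$ is a copy of $X(w_{i+1}\dots w_l)$, with the same weight. We set
\[
\Sigma=\partial\Delta\times[0,l+1],\qquad\partial X(w)=\Sigma\cup L_0,\qquad X(w)^\circ=X(w)\setminus\partial X(w),
\]
and use the corresponding notation $\Sigma_v$, $\partial X_v$, $X_v^\circ$ for marked $v$. The set $X_v^\circ$ is open in $X(w)$.

\begin{lemma}\label{lemPi}
Give the simplices of $\bar L_i$ the size $r_i$. There are $C$-Lipschitz maps $\Pi_i:X_{\ge i}\to\bar L_i$ with $\Pi_i(X_\sigma)\subset\sigma$. On $X_\sigma$, the map $\Pi_i$ is the first projection if $\sigma$ is not marked, and is the map $\Pi:=\Pi_0$ of $X(w_{i+1}\dots w_l)$ if $\sigma$ is marked. If $w$ begins with $\sR^K$, then $\Pi=\Pi_K$ on $X_{\ge K}$.
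\end{lemma}

\begin{proof}
Fix Lipschitz maps $\pi:M\to\Delta$ and $\zeta:Z\to\Delta$ equal to the identity on $\partial\Delta$, with $\zeta$ constant on $\Delta'$. By induction on the length of $w$, the maps $\Pi_i$ are defined for $i\ge1$. On $X_{\ge1}$, set $\Pi=\zeta\circ\Pi_1$ if $w$ begins with $\sS$, and $\Pi=\Pi_1$ otherwise. Let $\Pi$ be $\pi$ on $L_0$ and the first projection on $\Sigma$. On $\partial c_\Delta$ we have prescribed one of three fixed maps, and we choose a fixed Lipschitz extension of each.

On a cell $c_v$ with no letter $\sS$ above its top layer $L_i$, the map $\Pi$ is one of these three maps followed by a similarity of ratio $2^{-i}=r_i/r_0$. Below the first letter $\sS$, it is constant on each marked $X_v$. On the remaining cells it is a first projection, followed at most once by a scaled copy of $\zeta$. The Lipschitz bound follows.
\end{proof}

\section{Topology and energy estimates}\label{s4}

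\subsection{Classes modulo four}

Let $\Omega\subset\R^n$ be open and bounded, and let $U:\overline\Omega\to X(w)$ be Lipschitz with $U(\partial\Omega)\subset\partial X(w)$. We call $U$ a \emph{test map}. It induces a map $\R^n\cup\{\infty\}\to X(w)/\partial X(w)$, and hence a class
\[
[U]\in H_n(X(w),\partial X(w))=H_{n-1}(M)=\Z/4 .
\]
The map $\Pi$ identifies $H_n(X(w),\Sigma)$ with $H_n(\Delta,\partial\Delta)=\Z$. Therefore
\begin{equation}\label{mod4}
[U]\equiv\deg(\Pi\circ U)\pmod4\qquad\text{if }U(\partial\Omega)\subset\Sigma .
\end{equation}
We put
\[
e(U,B)=\int_Bh(U)^n|\nabla U|^n,\qquad e(U)=e\big(U,U^{-1}(X(w)^\circ)\big),
\]
where the gradient is taken in the ambient Hilbert space. Let $E_1(w)$ be the infimum of $r(w)^{-n}e(U)$ over test maps of odd class, and $E_2(w)$ the infimum over test maps of class $2$. Both are finite.

\begin{lemma}\label{lemmono}
We have $E_1(\sR w)\ge E_1(w)$, $E_2(\sR w)\ge E_2(w)$ and $E_1(\sS w)\ge E_2(w)$.
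\end{lemma}

\begin{proof}
Let $v$ be a marked simplex of $\bar L_1$. The restriction of a test map $U$ to the closure of $U^{-1}(X_v^\circ)$ is a test map $U_v$ in $X_v$. Let $z$ be the $n$-chain of $\bar L_1$ with boundary $\partial\Delta$, and let $z_v$ be its coefficient on $v$. A generator of the relative homology group is obtained from $\partial\Delta\times[0,1]$ and $z$, by replacing each marked $v$ with a chain of $X_v$ bounded by $\partial v$. Hence $[U_v]=\pm z_v[U]$.

For the letter $\sR$ there are $2^n$ marked simplices, $z_v=\pm1$ and $r(\sR w)=2r(w)$. For the letter $\sS$ there is one, $z_v=\pm2$ and $r(\sS w)=r(w)$. In both cases $e(U)\ge\sum_ve(U_v)$.
\end{proof}

\subsection{Removing the upper cells}

Let $U$ be a test map and $1\le K\le l+1$. We push $U$ out of the cells $c_u$ above $L_K$ by the averaged projection of \cite{FF,HL}.

In each such cell choose an $(n+1)$-simplex, and project radially onto its boundary from a point $b$ in its central part. Almost every $b$ lies outside the compact image of $U$. Since $|y-b|^{-n}$ is locally integrable in $b\in\R^{n+1}$, we can choose $b$ so that the energy on the preimage of the simplex grows at most by a factor $C$. Then apply a fixed Lipschitz deformation retraction of the rest of $\overline{c_u}$ onto $\partial c_u$. We obtain a test map $U'$ of the same class which avoids these cells. It equals $U$ outside their preimages, and satisfies
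\begin{equation}\label{push}
U'(U^{-1}(c_u))\subset\partial c_u,\qquad e(U',U^{-1}(c_u))\le C\,e(U,U^{-1}(c_u)).
\end{equation}

Let $\Omega'=U'^{-1}(X(w)^\circ)$. Since $U'$ avoids $c_\Delta$, we have $U'(\partial\Omega')\subset\Sigma$. Identify $\Delta/\partial\Delta$ with $\Sp^n$ by a Lipschitz map which is locally bi-Lipschitz in the interior of $\Delta$. Then $\Pi\circ U'|_{\Omega'}$, extended by a constant, is a Lipschitz map $f$ from $\R^n\cup\{\infty\}=\Sp^n$ to $\Sp^n$. By \eqref{mod4}, \eqref{push} and Lemma \ref{lemPi},
\begin{equation}\label{f}
\deg f\equiv[U]\pmod4,\qquad\int|\nabla f|^n\le C\,r(w)^{-n}e(U).
\end{equation}
In particular $E_1(w)>0$.

\subsection{Refinement doubles the energy}

\begin{lemma}\label{lemdouble}
For every word $w$, we have $\lim_{K\to\infty}E_2(\sR^Kw)\ge2E_1(w)$.
\end{lemma}

\begin{proof}
The limit $E^*$ exists by Lemma \ref{lemmono}, and we may assume that it is finite. Put $\varrho_K=r(\sR^{2K}w)$. Choose test maps $U_K$ of class $2$ in $X(\sR^{2K}w)$ with $\varrho_K^{-n}e(U_K)\to E^*$. We may assume that $U_K$ maps its open domain $\Omega_K$ into $X(\sR^{2K}w)^\circ$. In this proof, $v$ ranges over the $2^{nK}$ simplices of $\bar L_K=\mathrm{sd}^K\Delta$, so each $X_v$ is a copy of $X(\sR^Kw)$.

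\medskip\noindent\emph{Step 1: the upper half carries little energy.}
Each restriction $(U_K)_v$ has class $2$, and hence energy at least $2^{-nK}\varrho_K^nE_2(\sR^Kw)$. So the set $N_K=\Omega_K\setminus\bigcup_vU_K^{-1}(X_v^\circ)$ satisfies
\[
\varrho_K^{-n}e(U_K,N_K)\le\varrho_K^{-n}e(U_K)-E_2(\sR^Kw)\longrightarrow0 .
\]
Let $U_K'$, $\Omega_K'$ and $f_K$ be obtained by removing the cells above $L_K$. The maps $U_K$ and $U_K'$ have the same preimage of $X_v^\circ$, and they agree there. By \eqref{push}, $\int_{N_K}|\nabla f_K|^n\to0$. The area formula gives
\begin{equation}\label{small}
|f_K(N_K)|\longrightarrow0 .
\end{equation}

\medskip\noindent\emph{Step 2: most simplices are covered by an isolated sheet.}
By \eqref{f}, the maps $f_K$ have bounded energy and $\deg f_K\equiv2\pmod4$. Fix $\eta>0$ and apply Proposition \ref{prop2}. We may regard $A$ as a compact subset of the interior of $\Delta$, with $|A|>(1-\eta)|\Delta|$. Call $v$ \emph{good} if it meets $A$ and has an interior point $y_v\notin f_K(N_K)$. By \eqref{small}, for large $K$ in the subsequence, the proportion of good simplices is at least $1-2\eta$. Their diameters tend to zero. So for large $K$, each good $v$ is disjoint from $\partial\Delta$ and admits an open set $\omega$ with
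\[
f_K(\partial\omega)\cap v=\emptyset,\qquad\deg(f_K,\omega,y_v)=\pm1 .
\]

\medskip\noindent\emph{Step 3: each good simplex is filled twice.}
Let $v$ be good and put $O=U_K'^{-1}(X_v\setminus\Sigma_v)$. Once the cells $c_u$ above $L_K$ are removed, $X_v\setminus\Sigma_v$ is open in what remains. Hence $O$ is open and $U_K'(\partial O)\subset\Sigma_v$.

By Lemma \ref{lemPi}, $f_K(\overline O)\subset v$, so $\overline O$ does not meet $\partial\omega$. Thus $O$ is the disjoint union of the open sets $O_1=O\cap\omega$ and $O_2=O\setminus\overline\omega$, and $U_K'$ maps their boundaries into $\Sigma_v$. The choice of $y_v$ ensures that $f_K^{-1}(y_v)\subset O$. Therefore
\[
\deg(f_K,O_1,y_v)=\pm1,\qquad\deg(f_K,O_2,y_v)=\deg f_K\mp1 .
\]
Both numbers are odd. By \eqref{mod4}, the restrictions of $U_K'$ to $\overline{O_1}$ and $\overline{O_2}$ are test maps of odd class in $X_v$. With Lemma \ref{lemmono} we get
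\[
e\big(U_K,U_K^{-1}(X_v^\circ)\big)\ge2\cdot2^{-nK}\varrho_K^nE_1(\sR^Kw)\ge2\cdot2^{-nK}\varrho_K^nE_1(w).
\]
Summing over the good simplices yields $E^*\ge2(1-2\eta)E_1(w)$, and $\eta$ is arbitrary.
\end{proof}

Let $w^0$ be the empty word. By Lemmas \ref{lemmono} and \ref{lemdouble}, we can choose successively $K_j\ge1$ so that the words $w^{j+1}=\sS\,\sR^{K_j}w^j$ satisfy
\begin{equation}\label{growth}
E_1(w^j)\ge(3/2)^jE_1(w^0)\longrightarrow\infty .
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{s5}

Put $R_j=r(w^j)$. Take the half-line $[0,\infty)$, with vertices at the integers and weight $h(t)=2^t$. For each $j$, attach $X(w^j)$ to it by identifying a vertex of the top layer with the point $\log_2R_j$. We obtain a contractible weighted complex $X$ of dimension $n+1$. Collapsing the rest of $X$ to the attaching point is a $1$-Lipschitz retraction onto $X(w^j)$.

Let $\beta_j:\Sp^{n-1}\to\partial\Delta\subset L_0\subset X(w^j)$ be given by a fixed bi-Lipschitz parametrization. It is $CR_j$-Lipschitz. An $L$-Lipschitz extension of $\beta_j$ to $\B^n$, followed by the retraction, is a test map of odd class. Hence $E_1(w^j)\le C(L/R_j)^n$. By \eqref{growth}, $X$ does not satisfy \LC{n-1}.

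It remains to prove the positive assertions. Let $X^+$ be obtained from $X$ by gluing back each marked simplex $v$ along $\partial v$, in every layer, while keeping the cells $a_v$.

\subsection{Lipschitz connectivity}

\begin{lemma}\label{lemX}
The complexes $X$ and $X^+$ satisfy (H1) and (H2). Moreover, $X$ satisfies (H3)$_{n-2}$ and $X^+$ satisfies (H3)$_{n-1}$.
\end{lemma}

\begin{proof}
A path through a marked simplex can be replaced by a path of comparable length in its boundary. So it suffices to prove (H1) and (H2) for $X$. Each point of $L_{i+1}$ is at bounded $d_0$-distance from $L_i$. Climbing through the layers, and then along the half-line, proves (H2).

Let $d(x,y)\le A\min(h(x),h(y))$. Then $h(x)$ and $h(y)$ are comparable, and $h\le C_Ah(x)$ on a geodesic from $x$ to $y$. Suppose first that this geodesic lies in one $X(w^j)$. Let $i$ be the largest index such that it lies in $X_{\ge i}$. Then $r_i$ is comparable to $h(x)$. By Lemma \ref{lemPi}, simplices of $\bar L_i$ containing $\Pi_i(x)$ and $\Pi_i(y)$ are joined by a bounded number of edges. These are edges of $L_i$, and $x$, $y$ lie a bounded number of layers below the two simplices. So $d_0(x,y)$ is bounded. In general, cut the geodesic where it enters and leaves the half-line. The weight at these points is comparable to $h(x)$, so each piece can be treated separately.

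For (H3), let $B$ be a $d_0$-ball of radius $A$ in $X$. It suffices to find an $(n-2)$-connected subcomplex $Y\supset B$, of $d_0$-diameter at most $C_A$, which becomes $(n-1)$-connected when its marked simplices are glued back.

Suppose that $B$ lies sufficiently many layers below the top of some $X(w^j)$. Choose a layer $L_i$, a bounded number of layers above $B$, with $r_i$ much larger than $\diam B$. Then $\Pi_i(B)$ lies in the open star of a vertex of $\bar L_i$. Let $Y$ be the union of the $X_\sigma$ over the simplices of the closed star, truncated at the first layer $L_{i'}$ below $B$ (or at the last layer). It deformation retracts to $Y\cap L_{i'}$. The corresponding part of $\bar L_{i'}$ is contractible, since it arises from a star by subdividing and by replacing simplices with copies of $Z$. Hence $Y\cap L_{i'}$ is $(n-2)$-connected, and it becomes $(n-1)$-connected when its marked simplices are added. Adding further $n$-cells preserves this.

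If $B$ is near the half-line, use the whole upper part of each $X(w^j)$ that it meets, together with a segment of the half-line.
\end{proof}

By Lemma \ref{lemH}, $X$ is doubling and satisfies \LC{n-2} and \CI{n-2}, while $X^+$ satisfies \CI{n-1}.

\subsection{Cycles of dimension $n-1$}

\begin{lemma}\label{lemb}
For every marked simplex $v$ of $\bar L_i$, there is an $n$-chain $b_v$ in $X$ with $\partial b_v=\partial v$ and $\Ms(b_v)\le Cr_i^n$.
\end{lemma}

\begin{proof}
For $i'\ge i$, let $z_{i'}$ be the chain of $\bar L_{i'}$ with boundary $\partial v$. A letter $\sR$ changes neither the quantity $r_{i'}^n\sum|\text{coefficients}|$ nor the absolute value of the coefficients on marked simplices. A letter $\sS$ multiplies the first by at most a constant, and doubles the second.

Let $i'$ be the layer reached after two letters $\sS$, or the last layer if fewer than two remain. Then $z_{i'}$ has mass at most $Cr_i^n$, and its coefficients on marked simplices are $0$ or $\pm4$. Replacing each term $4u$, with $u$ marked, by $a_u$ gives a chain in $L_{i'}$ with the same boundary. We add the wall $\partial v\times[i,i']$, whose mass is at most $Cr_i^{n-1}\sum_{s\ge i}r_s\le Cr_i^n$.
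\end{proof}

Let $T$ be an $(n-1)$-cycle in $X$, and let $S$ be a filling in $X^+$ given by \CI{n-1}. By the constancy theorem, $S$ has a constant integer multiplicity $\theta_v$ in the interior of each marked simplex $v$. Then $S+\sum_v\theta_v(b_v-v)$ fills $T$ in $X$ and has mass at most $C\,\Ms(S)$. So $X$ satisfies \CI{n-1}.

\subsection{Cycles of dimension $n$}

Let $T$ be an $n$-cycle whose support has diameter $D$. By \eqref{alt} we may assume that $h\le CD$ on $\spt T$. The deformation theorem \cite{FF}, applied cell by cell, gives $T=T'+\partial S'$, where $T'$ is a cellular cycle within bounded $d_0$-distance of $\spt T$, and
\[
\Ms(T')\le C\,\Ms(T),\qquad\Ms(S')\le CD\,\Ms(T).
\]
The cycle $T'$ splits into cycles in the different $X(w^j)$, which we treat separately. We may thus assume that $T'$ lies in some $X_{\ge i_0}$ with $r_{i_0}\le CD$. There it bounds a cellular chain
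\[
S=\sum_{i\ge i_0}S_i\times[i,i+1],\qquad S_i\in C_n(L_i).
\]
Let $S_{\ge i}$ be the sum of the terms of index at least $i$, and let $T'_{>i}$ be the part of $T'$ strictly below $L_i$. Then $\partial S_{\ge i}=T'_{>i}\pm S_i$. Since $\bar L_i$ has dimension $n$, we have $(\Pi_i)_\#S_{\ge i}=0$, and hence $(\Pi_i)_\#S_i=\mp(\Pi_i)_\#T'_{>i}$. Now $(\Pi_i)_\#$ fixes the unmarked simplices of $L_i$ and sends $a_v$ to $4v$. Consequently
\[
\Ms(S_i)\le C\,\Ms((\Pi_i)_\#S_i)\le C\,\Ms(T'),
\]
and
\[
\Ms(S)\le C\sum_{i\ge i_0}r_i\,\Ms(S_i)\le CD\,\Ms(T').
\]

There are no non-zero cycles of higher dimension, since $X$ is a contractible $(n+1)$-complex. Thus $X$ satisfies \CI{k} for every $k$, and \EI{k} follows from \eqref{chain}. \qed

\section{Proof of Proposition \ref{prop1}}\label{s6}

We take for $\cN$ the smoothed boundary of a regular neighbourhood of $X$. We may assume that $k\ge n$.

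\subsection{Thickening the complex}

Colour the vertices of $X$ with finitely many colours, so that distinct vertices at most twenty edges apart have different colours. This gives a simplicial map from $X$ to a simplex in $\R^N$, which is injective on combinatorial balls of radius ten. We take $N\ge n+k+4$. Extend the simplex to a triangulation of $\R^N$, and subdivide both complexes barycentrically.

For each vertex of the subdivided $X$, take a copy of the open star of its image in $\R^N$. Glue the copies belonging to adjacent vertices along their overlap. By local injectivity, the result is an oriented flat $N$-manifold containing $X$, with finitely many local models. Let $\lambda$ be the sum of the barycentric coordinates of the vertices of $X$, and let $\cR=\{\lambda\ge1/2\}$. This is a derived neighbourhood of $X$, and it has two standard properties \cite{RS}.
\begin{itemize}
\item[(a)] The set $\{0<\lambda<1\}$ is the disjoint union of open segments ending on $X$, along which $\lambda$ is affine. Sliding along them is a $d_0$-Lipschitz deformation retraction $\rho$ of $\cR$ onto $X$.
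\item[(b)] $\cR$ is obtained from $\partial\cR$ by attaching the cells dual to the simplices of $X$. They have dimension at least $N-n-1>k+1$.
\end{itemize}

Give $\cR$ and $\partial\cR$ the weight $h\circ\rho$. By (b), a map from a complex of dimension at most $k+1$ into $\cR$ can be pushed into $\partial\cR$ with bounded $d_0$-displacement, without moving the points already in $\partial\cR$. Together with (a) and Lemma \ref{lemX}, this shows that $\partial\cR$ satisfies (H1), (H2) and (H3)$_{n-2}$. By Lemma \ref{lemH} it is doubling and satisfies \LC{n-2}.

Let $T$ be a cycle of dimension at most $k$ in $\partial\cR$, whose support has diameter $D$. By \eqref{alt}, assume that $h\le CD$ on $\spt T$. The homotopy in (a) joins $T$ to $\rho_\#T$ by a current of mass at most $CD\,\Ms(T)$. By Theorem \ref{thm2}, $\rho_\#T$ has a filling with the same bound. Federer--Fleming projections in the cells of (b) move the resulting filling of $T$ into $\partial\cR$, and multiply its mass by at most $C$. Hence $\partial\cR$ satisfies \CI{k}, and so \EI{k}.

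By (b), $\partial\cR$ is simply connected. Since $\cR$ is properly homotopy equivalent to $[0,\infty)$, Lefschetz duality gives $H_*(\cR,\partial\cR)=H_c^{N-*}(\cR)=0$. So $\partial\cR$ is acyclic, and therefore contractible.

We now smooth $\partial\cR$. On $\{1/4<\lambda<3/4\}$ the segments in (a) define a Lipschitz vector field $V$ with $V\cdot\nabla\lambda=1$ almost everywhere. Let $\tilde\lambda$ be the mollification of $\lambda$ at a fixed small scale. Then $V\cdot\nabla\tilde\lambda\ge1/2$ near $\partial\cR$, and the derivatives of $\tilde\lambda$ of each order are bounded. Hence $\cN=\{\tilde\lambda=1/2\}$ is a smooth hypersurface of bounded geometry, and sliding along the segments is a bi-Lipschitz map from $\cN$ onto $\partial\cR$.

Finally, multiply the metric of $\cN$ by $\tilde h^2$, where $\log\tilde h$ is a mollification of $\log(h\circ\rho)$. Since $\tilde h\ge1$ and $\log\tilde h$ has bounded derivatives, the new metric is complete and has bounded geometry. It is bi-Lipschitz to the weighted metric of $\partial\cR$, and we identify the two spaces. Properties (i) and (ii) are proved.

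\subsection{Proof of Proposition \ref{prop1} completed}

By (b), the sphere $\beta_j$ is homotopic in $\cR$ to a sphere $\gamma_j$ in $\cN$. There are finitely many local models, so we can choose these homotopies with uniformly bounded $d_0$-Lipschitz constants. They are then $CR_j$-Lipschitz for $d$, and lie within distance $CR_j$ of a fixed point $q_0\in\cN$.

Let $U\in W^{1,n}(\B^n,\cN)$ have trace $\gamma_j$. Attach to $U$ the homotopy and a collar on which the map equals $\beta_j(x/|x|)$. Compose with $\rho$ and with the retraction onto $X(w^j)$. After rescaling, we obtain $W\in W^{1,n}(\B^n,X(w^j))$ which is Lipschitz near $\Sp^{n-1}$, equals $\beta_j$ on $\Sp^{n-1}$, and satisfies
\[
e(W,\B^n)\le C\int_{\B^n}|\nabla U|^n+CR_j^n .
\]

It remains to approximate $W$ by test maps. For $y$ near $X(w^j)$ in its ambient Euclidean space, subtract $\dist(y,X(w^j))$ from each coordinate, take positive parts, and divide by their sum. At most $n+2$ coordinates survive, and they belong to one simplex. This defines a neighbourhood retraction $P$ whose Lipschitz constant depends only on $n$.

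Let $W_\epsilon$ be obtained by mollifying $W$ away from the boundary. By the Poincar\'e inequality, $\dist(W_\epsilon,X(w^j))\to0$ uniformly. Thus $P\circ W_\epsilon$ is a test map of odd class, and
\[
E_1(w^j)R_j^n\le\limsup_{\epsilon\to0}e(P\circ W_\epsilon,\B^n)\le C\,e(W,\B^n).
\]
The proposition follows from \eqref{growth}, with $\Lambda_j=cE_1(w^j)-C$. \qed

\section{Proof of Theorem \ref{thm1}}\label{s7}

Let $n=\lfloor p\rfloor$, so that $3\le n\le m-1$, and let $\cN$ be given by Proposition \ref{prop1}. Passing to a subsequence, we assume that $\Lambda_j\ge2^j$. Write $x=(x',x'')\in\R^n\times\R^{m-1-n}$.

Choose a smooth map $\xi:\R^{m-1}\to\R^n$ having $0$ as a regular value, with $\xi(x)=x'$ for $|x|\le1/4$ and $\xi(x)=e_1$ for $|x|\ge1/2$. Let $g=\xi/|\xi|$. Since $1<p-1<n$, the map $g-e_1$ lies in $W^{1,p-1}\cap L^\infty$. By the Gagliardo--Nirenberg inequality it lies in $W^{1-1/p,p}(\R^{m-1})$.

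Set $u_j=\gamma_j\circ g$ for $|x|\le1/2$ and $u_j=q_0$ for $|x|\ge1$. In between, let $u_j$ run radially along a shortest path from $\gamma_j(e_1)$ to $q_0$. Then
\begin{equation}\label{upper}
[u_j]^p\le CR_j^p .
\end{equation}

Let $U$ be a $W^{1,p}$ extension of $u_j$ to the upper unit half-ball of $\R^m$. For almost every $s\in(1/16,1/8)$ and almost every $x''$ with $|x''|<1/8$, the restriction of $U$ to the hemisphere
\[
\{(x',x'',t):|x'|^2+t^2=s^2,\ t>0\}
\]
is in $W^{1,p}$ and has trace $\gamma_j(x'/s)$. Proposition \ref{prop1}, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{lower}
\int|\nabla U|^p\ge c\,\Lambda_j^{p/n}R_j^p\ge c\,2^jR_j^p .
\end{equation}

Define $t_j$ by $t_j^{m-p}R_j^p=\kappa\,2^{-j}$. Since $p<m$ and $R_j\ge1$, we can fix $\kappa>0$ so small that the unit ball of $\R^{m-1}$ contains disjoint balls $B(x_j,t_j)$. Let $\tilde u_j(x)=u_j((x-x_j)/t_j)$. Define $u=\tilde u_j$ on $B(x_j,t_j)$ and $u=q_0$ elsewhere. For all $x$ and $y$,
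\[
d_\cN(u(x),u(y))^p\le2^{p-1}\sum_jd_\cN(\tilde u_j(x),\tilde u_j(y))^p .
\]
By \eqref{upper} and scaling, $[u]^p\le C\sum_jt_j^{m-p}R_j^p<\infty$. The half-balls over the $B(x_j,t_j)$ are disjoint. By \eqref{lower}, an extension of $u$ to the upper unit half-ball would have energy at least
\[
c\sum_j2^jt_j^{m-p}R_j^p=\infty .
\]

Finally, transfer $u$ to $\partial\cM$ by a boundary chart defined on a larger half-ball, and extend it by $q_0$. The resulting map belongs to $W^{1-1/p,p}(\partial\cM,\cN)$ and has no extension in $W^{1,p}(\cM,\cN)$. \qed

\end{document}
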